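\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\dist}{dist}

\title{The girth threshold for tree-like distance colouring of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau_t(d)$ and $\tau'_t(d)$ be the largest distance-$t$ chromatic number and index of a tree of maximum degree $d$. Kang and van Loon proved that, for large $d$, planar graphs of sufficient girth obey the first bound if $t$ is even and the second if $t$ is odd. We determine the least girth that suffices: it is $t+5$ for vertices and, when $t\ge3$, it is $t+4$ for edges. The previous general bounds were $6(t^2+t-2)$ and $30t-6$. For every smaller girth we find the order of magnitude in $d$ of the number of extra colours needed. In particular, girth $5$ already gives the tree bound asymptotically. These upper bounds extend to every class of bounded expansion.

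For $t\ge2$ of the other parity, we show that the worst planar graphs of girth $g\ge7$ asymptotically exceed the tree bound by a factor of $1+\Theta(1/g)$, and that bipartiteness restores the tree bound at high girth for vertices but not for edges.

\smallskip
{\footnotesize
{\em Keywords}: distance colouring, planar graphs, girth, weak colouring numbers.}
\end{abstract}

\section{Introduction}\label{sec:intro}

We start from a pair of results on the squares of planar graphs.

A vertex of degree $d$ and its neighbours need $d+1$ colours in any colouring of the square, and for a tree that many are enough. Borodin, Glebov, Ivanova, Neustroeva and Tashkinov~\cite{BGINT04} showed in 2004 that they are also enough for planar graphs of girth at least $7$ and large maximum degree $d$. The companion result is that girth $6$ does not suffice, however large $d$ may be~\cite{BGINT04,DKNS08}. At distance two, then, planar graphs begin to behave like trees at girth exactly $7$. (See~\cite{Cra23} for a survey of the work that followed.)

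This paper answers the corresponding question for all larger distances.
\begin{quote}\em
At precisely which girth does distance colouring of planar graphs of large maximum degree become tree-like?
\end{quote}

Here are the parameters involved. The {\em distance-$t$ chromatic number} $\chi_t(G)$ of a graph $G$ is the least number of colours in a vertex-colouring under which distinct vertices at distance at most $t$ always differ. The {\em distance-$t$ chromatic index} $\chi'_t(G)$ is the distance-$t$ chromatic number of the line graph of $G$. Over trees of maximum degree $d\ge3$, their largest values $\tau_t(d)$ and $\tau'_t(d)$ are as follows (cf.~\cite[Prop.~1.1]{KaLo19}):
\begin{align*}
\tau_{2k}(d)&=1+d\sum_{i=0}^{k-1}(d-1)^i, &
\tau'_{2k+1}(d)&=d\sum_{i=0}^{k}(d-1)^i,\\
\tau_{2k+1}(d)&=2\sum_{i=0}^{k}(d-1)^i, &
\tau'_{2k+2}(d)&=1+2\sum_{i=1}^{k+1}(d-1)^i.
\end{align*}
The first row counts the vertices and edges within distance $k$ of a vertex of the $d$-regular tree, and the second row counts those within distance $k$ of an edge. Let $\pi_t(d,g)$ and $\pi'_t(d,g)$ be the largest values of $\chi_t$ and $\chi'_t$ over planar graphs of maximum degree at most $d$ and girth at least $g$. Trees are included, so $\pi_t(d,g)\ge\tau_t(d)$ and $\pi'_t(d,g)\ge\tau'_t(d)$.

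The closest earlier work is that of Kang and van Loon, who found the parities of $t$ in which a fixed girth can force equality.

\begin{theorem}[Kang and van Loon~\cite{KaLo19}]\label{thm:KL}
If $t\ge2$ is even and $d\ge4$, then $\pi_t(d,6(t^2+t-2))=\tau_t(d)$. If $t\ge3$ is odd and $d\ge t+2$, then $\pi'_t(d,30t-6)=\tau'_t(d)$. In the other parities of $t$, no fixed girth gives equality for all large $d$.
\end{theorem}

\noindent
To our knowledge these have remained the best girth bounds for $t\ge3$, and no lower bound growing with $t$ was known. Indeed, Kang and van Loon asked whether for large $d$ a girth independent of $t$ might do~\cite[Sec.~4.1]{KaLo19}. Our main result gives the optimal girth, and so answers this in the negative.

\begin{theorem}\label{thm:main}
Let $d\ge 2^{14}(t+2)^4$.
\begin{itemize}
\item[(i)] For even $t\ge2$, we have $\pi_t(d,g)=\tau_t(d)$ if and only if $g\ge t+5$.
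\item[(ii)] For odd $t\ge3$, we have $\pi'_t(d,g)=\tau'_t(d)$ if and only if $g\ge t+4$.
\end{itemize}
\end{theorem}

\noindent
For $t=2$ this recovers the threshold $7$. The one omitted case is ordinary edge-colouring, for which girth $3$ suffices by a theorem of Vizing~\cite{Viz65}.

We can also describe what happens below the threshold.

\begin{theorem}\label{thm:excess}
Fix $t$ and $g\ge5$. As $d\to\infty$,
\begin{align*}
\pi_t(d,g)-\tau_t(d)&=\Theta\big(d^{\lfloor (t+4-g)/2\rfloor}\big) &&\text{if $t$ is even and $g\le t+4$,}\\
\pi'_t(d,g)-\tau'_t(d)&=\Theta\big(d^{\lfloor (t+5-g)/2\rfloor}\big) &&\text{if $t$ is odd and $g\le t+3$.}
\end{align*}
\end{theorem}

\noindent
For $g\le4$ the excess has the same order as the tree bound itself~\cite{AgHa03,FHS98,KaLo19}. By Theorem~\ref{thm:excess}, girth $5$ reduces it to a proportion $O(1/d)$. Thus a girth independent of $t$ does suffice for the asymptotic form of the tree bound. For $t=2$, $g\in\{5,6\}$ and large $d$, the excess is known to be exactly $1$~\cite{BCP19,DKNS08}.

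For the other parities, Kang and van Loon asked for the least asymptotic ratio to the tree bound that a fixed girth can guarantee~\cite[Problem~1.4]{KaLo19}. The next result shows that for $t\ge2$ every ratio greater than $1$ can be guaranteed, while $1$ itself cannot.

\begin{theorem}\label{thm:other}
Fix $g\ge7$. For odd $t\ge3$,
\[
1+\frac1g\le\liminf_{d\to\infty}\frac{\pi_t(d,g)}{\tau_t(d)}\le\limsup_{d\to\infty}\frac{\pi_t(d,g)}{\tau_t(d)}\le1+\frac1{2\lfloor g/6\rfloor}.
\]
For even $t\ge2$, the same holds for $\pi'_t(d,g)/\tau'_t(d)$.
\end{theorem}

\noindent
For the strong chromatic index $\chi'_2$, an upper bound of the form $1+O(1/g)$ is due to Chen, Deng, Yu and Zhou~\cite{CDYZ19}. Lastly, Kang and van Loon suggested that the parity obstruction might vanish for bipartite planar graphs. Theorem~\ref{thm:bipartite} shows that it does for vertices and does not for edges.

The proof of Theorem~\ref{thm:KL} reduces a long path in a minimal counterexample. Our approach is different. We use a partition of the graph power into cliques due to Ne\v{s}et\v{r}il, Ossona de Mendez, Pilipczuk and Zhu~\cite{NOPZ20}, and we colour one whole clique at a time with Hall's Theorem. The main new ingredient is an estimate for the overlap of two balls (Proposition~\ref{prop:overlap}), which supplies Hall's condition at exactly the right girth. The price is a stronger degree requirement, so Theorem~\ref{thm:KL} is not superseded for small $d$.

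\begin{problem}
Does Theorem~\ref{thm:main} hold with a lower bound on $d$ that is independent of $t$?
\end{problem}

\subsubsection*{Structure of the paper}

Section~\ref{sec:planar} contains the two properties of planar graphs on which we rely. In Section~\ref{sec:girth} we prove Theorems~\ref{thm:main} and~\ref{thm:excess}, upper bounds first, and explain why the upper bounds extend to classes of bounded expansion. Section~\ref{sec:other} treats the remaining parities.

\subsubsection*{Notation and terminology}

Graphs are finite and simple, and $G$ always has maximum degree at most $d$, where $d\ge3$. To handle vertices and edges together, we call both {\em elements} and regard them as sets of one or two vertices. For elements $x$ and $y$, let $\dist(x,y)$ be the length of a shortest path from a vertex of $x$ to a vertex of $y$. For distinct edges, this is one less than their distance in the line graph.

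Throughout, $X$ is either a set of vertices of $G$, in which case we put $\mu=1$, or a set of edges of $G$, in which case we put $\mu=d$. Let $X^{(r)}$ be the graph on $X$ in which distinct $x$ and $y$ are adjacent if $\dist(x,y)\le r$. Then
\[
\chi_t(G)=\chi\big(V(G)^{(t)}\big)\qquad\text{and}\qquad\chi'_t(G)=\chi\big(E(G)^{(t-1)}\big).
\]
So Theorems~\ref{thm:main} and~\ref{thm:excess} concern $X^{(2k)}$, and Theorem~\ref{thm:other} concerns $X^{(2k+1)}$.

For a vertex $v$ and an integer $j$, let $B_j(v)$ be the set of vertices, and $X_j(v)$ the set of members of $X$, at distance at most $j$ from $v$. Note that
\[
|B_j(v)|\le2d^j\qquad\text{and}\qquad|X_j(v)|\le\mu|B_j(v)|\le2\mu d^j.
\]

\subsubsection*{Three recurring quantities}

For the rest of the paper $k\ge0$ is a fixed integer, and
\[
\eta:=\mu d^{k-1},\qquad K:=48(k+1),\qquad C:=512(k+1)^3.
\]
A full ball $X_k(v)$ has about $\mu d^k$ members, so a set of size $O(\eta)$ is negligible beside it. By Bernoulli's inequality,
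\begin{align}\label{eqn:large}
4CK\eta\le\tfrac12\mu d^k\le\mu(d-1)^k\qquad\text{if }d\ge8CK.
\end{align}
Moreover, $8CK=3\cdot2^{16}(k+1)^4\le2^{14}(t+2)^4$ whenever $t\ge2k$.

\section{Balls in planar graphs}\label{sec:planar}

In this section we show that balls overlap little, and then that they can be ordered so that each interacts with few of its predecessors.

If $\dist(v,w)\le m$, then $X_{k+m}(w)$ contains all of $X_k(v)$. At girth $2m+5$, this is the only way for it to contain more than a negligible part.

\begin{proposition}\label{prop:overlap}
Let $m\ge0$ and let $G$ be planar with girth at least $2m+5$. If $v$ and $w$ are vertices with $\dist(v,w)>m$, then
\[
|X_k(v)\cap X_{k+m}(w)|\le K\eta.
\]
\end{proposition}

\begin{proof}
Let $I_j=B_j(v)\cap B_{j+m}(w)$. We show by induction on $j\ge0$ that
\begin{align}\label{eqn:overlap}
|I_j|\le16jd^{j-1}.
\end{align}
By assumption $I_0=\emptyset$. Let $j\ge1$ and put $U=B_{j-1}(v)\cup B_{j-1}(w)$, so that $|U|\le4d^{j-1}$. Let $A$ be the set of vertices of $I_j\setminus U$ with no neighbour in $I_{j-1}$.

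\begin{claim}\label{clm:minor}
$|A|\le3|U|$.
\end{claim}

\begin{proof}
Fix a breadth-first search tree rooted at $w$. Let $F$ be the forest on $U\cup B_{j+m}(w)$ obtained by joining each vertex of $B_{j+m}(w)\setminus U$ to its parent. Each component of $F$ contains exactly one vertex of $U$, which we call its root. Since $B_{j-1}(w)\subseteq U$, every vertex of $F$ is joined to its root by a path in $F$ of length at most $m+1$.

Each $a\in A$ has a neighbour $p(a)\in B_{j-1}(v)$. As $p(a)\notin I_{j-1}$, we have $\dist(p(a),w)\ge j+m\ge\dist(a,w)$, so $p(a)$ is not the parent of $a$. Since also $p(a)\in U$, the edge $e_a=ap(a)$ is not in $F$. The edges $e_a$ are distinct, because $a$ is the only end of $e_a$ outside $U$. Let $R_a$ be the trail that starts at $p(a)$, crosses $e_a$, and then follows $F$ from $a$ to its root. It has length at most $m+2$, and both of its ends are roots.

Add the edges $e_a$ to $F$ and contract each component of $F$ to its root. If $e_a$ became a loop, then $R_a$ would be a cycle of length at most $m+2$. If $e_a$ and $e_{a'}$ became parallel, then $R_a$ and $R_{a'}$ would be distinct paths with the same ends, and their union would contain a cycle of length at most $2m+4$. The girth excludes both. So we have obtained a simple planar graph with $|U|$ vertices and $|A|$ edges.
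\end{proof}

The claim gives $|I_j|\le d|I_{j-1}|+|U|+|A|\le d|I_{j-1}|+16d^{j-1}$, and~\eqref{eqn:overlap} follows. If $X$ consists of vertices, we are done by taking $j=k$. If $X$ consists of edges, then every member of $X_k(v)\cap X_{k+m}(w)$ has both ends in $I_{k+1}$. By planarity there are at most $3|I_{k+1}|\le48(k+1)d^k=K\eta$ such edges.
\end{proof}

The second property concerns the weak colouring numbers of Kierstead and Yang~\cite{KiYa03}. Given a linear order on $V(G)$, a vertex $u$ is {\em weakly $r$-reachable} from $v$ if there is a walk from $v$ to $u$ of length at most $r$ on which $u$ is the least vertex.

\begin{theorem}[van den Heuvel {\em et al.}~\cite{HOQRS17}]\label{thm:wcol}
For every $r$, the vertices of any planar graph can be ordered so that at most $\binom{r+2}{2}(2r+1)$ vertices are weakly $r$-reachable from each vertex.
\end{theorem}

Whenever $G$ is planar, we fix such an order $<$ for $r=8k+4$ and write $W(v)$ for the set of vertices weakly $r$-reachable from $v$. Then $|W(v)|\le C$. For an element $x$, put $W(x)=\bigcup_{v\in x}W(v)$, so that $|W(x)|\le2C$. If $\dist(x,y)\le2k+1$, we fix a shortest path between $x$ and $y$ and call its least vertex $u$ the {\em pivot} of $x$ and $y$. It satisfies
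\begin{align}\label{eqn:pivot}
u\in W(x)\cap W(y)\qquad\text{and}\qquad\dist(x,u)+\dist(u,y)=\dist(x,y).
\end{align}

The {\em centre} $\zeta(x)$ of an element $x$ is the least vertex within distance $k$ of $x$. The sets
\[
P_z:=\{x\in X:\zeta(x)=z\}=X_k(z)\setminus\bigcup_{z'<z}X_k(z'),\qquad z\in V(G),
\]
some of which may be empty, partition $X$. For vertices, this is the partition of Ne\v{s}et\v{r}il {\em et al.}~\cite{NOPZ20}. The following is their argument, restated so as to cover edges too.

\begin{proposition}\label{prop:chain}
Let $x_1,\dots,x_n$ be elements, not necessarily distinct, where $1\le n\le4$. Suppose that $\dist(x_i,x_{i+1})\le2k$ and $\zeta(x_n)\le\zeta(x_i)$ for all $i<n$. Then $\zeta(x_n)\in W(v)$ for every vertex $v$ within distance $k$ of $x_1$.
\end{proposition}

\begin{proof}
Follow shortest paths from $v$ to $x_1$, from $x_1$ to $x_2$, and so on, and finally from $x_n$ to $\zeta(x_n)$. Where $x_i$ is an edge, cross it if necessary to link these paths up. The resulting walk has length at most $k+3\cdot2k+k+4=8k+4$. Each of its vertices is within distance $k$ of some $x_i$, and so is at least $\zeta(x_i)\ge\zeta(x_n)$.
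\end{proof}

\section{The girth threshold}\label{sec:girth}

This section is devoted to Theorems~\ref{thm:main} and~\ref{thm:excess}. We assume $k\ge1$, and write $\tau=\tau_{2k}(d)$ if $X$ consists of vertices and $\tau=\tau'_{2k+1}(d)$ if it consists of edges. In both cases $\tau\ge\mu(d-1)^k$, and a breadth-first count gives $|X_k(v)|\le\tau$ for all $v$.

We begin with the colouring procedure. It needs no colours beyond the size of the largest set $D_i$, as long as that size is at least $2C\lambda$.

\begin{proposition}\label{prop:hall}
Let $H$ be a graph, let $D_1,\dots,D_n$ be sets with union $V(H)$, and put $Q_i=D_i\setminus\bigcup_{j<i}D_j$. Let $\lambda>0$ and suppose for every $i$ that
\begin{itemize}
\item[(a)] there are at most $C$ indices $j<i$ such that $H$ has an edge between $Q_i$ and $Q_j$; and
\item[(b)] every vertex outside $D_i$ has at most $\lambda$ neighbours in $Q_i$.
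\end{itemize}
Then $\chi(H)\le N$ for every integer $N\ge\max\{2C\lambda,|D_1|,\dots,|D_n|\}$.
\end{proposition}

\begin{proof}
We colour $Q_1,\dots,Q_n$ in turn from a set of $N$ colours, never repeating a colour within one $Q_i$. Suppose that $Q_1,\dots,Q_{i-1}$ are coloured. Call a colour {\em available} at $x\in Q_i$ if no neighbour of $x$ has it. By Hall's Theorem, it suffices to show for each non-empty $S\subseteq Q_i$ that at least $|S|$ colours are available somewhere in $S$.

First let $|S|\le C\lambda$. Any $x\in S$ lies outside $D_j$ for all $j<i$, so by (a) and (b) it has at most $C\lambda$ coloured neighbours. Hence at least $N-C\lambda\ge|S|$ colours are available at $x$.

Now let $|S|>C\lambda$, and consider a colour that does not yet appear on $D_i$. It appears at most once on each $Q_j$, so by (a) at most $C$ vertices of this colour have a neighbour in $Q_i$. They lie outside $D_i$, so by (b) they have at most $C\lambda$ neighbours in $Q_i$ altogether. The colour is therefore available somewhere in $S$. The number of such colours is at least $N-|D_i\setminus Q_i|\ge|Q_i|\ge|S|$.
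\end{proof}

The upper bounds of Theorem~\ref{thm:main} come from the following local statement.

\begin{theorem}\label{thm:local}
If $G$ is planar with girth at least $2k+5$, then
\[
\chi\big(X^{(2k)}\big)\le\max\Big\{4CK\eta,\ \max_{v\in V(G)}|X_k(v)|\Big\}.
\]
In particular, $\chi(X^{(2k)})\le\tau$ if $d\ge8CK$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:hall} to $X^{(2k)}$ with $\lambda=2K\eta$ and the sets $D_z=X_k(z)$, taken in the order $<$. Then $Q_z=P_z$.

If some $x\in P_z$ is adjacent to some $y\in P_{z'}$ with $z'<z$, then Proposition~\ref{prop:chain} applied to $x,y$ gives $z'\in W(z)$. This proves (a).

If $y\notin X_k(z)$, then each of the at most two vertices $w$ of $y$ has $\dist(z,w)>k$. Every neighbour of $y$ in $P_z$ lies in $X_k(z)\cap X_{2k}(w)$ for one of these $w$. So (b) follows from Proposition~\ref{prop:overlap} with $m=k$.

The last assertion follows from~\eqref{eqn:large}.
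\end{proof}

\noindent
Each $X_k(v)$ is a clique of $X^{(2k)}$. So the theorem determines the chromatic number exactly as soon as one ball has $4CK\eta$ members, which is only a proportion $O(1/d)$ of its largest possible size.

\subsection{Tradeoff between girth and number of colours}\label{sub:tradeoff}

At smaller girth, an element outside a ball may be adjacent to much of it, and then (b) fails. We show that there are few such elements, and absorb them into the ball.

\begin{theorem}\label{thm:tradeoff}
Let $0\le s\le k-1$. If $G$ is planar with girth at least $2(k-s)+3$ and $d$ is large enough in terms of $k$, then
\[
\chi\big(X^{(2k)}\big)\le\tau+128C^3\mu d^s.
\]
\end{theorem}

\begin{proof}
Put $\theta=\mu d^k/(8C)$. We take $d\ge8CK$ so large that $K\eta\le\theta/(2C)$ and $128C^3\mu d^s\le\theta$. For a vertex $z$, let $Y_z$ be the set of members of $X\setminus X_k(z)$ that have more than $\theta$ neighbours in $P_z$, in the graph $X^{(2k)}$.

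\begin{claim}\label{clm:few}
$|Y_z|\le128C^3\mu d^s$.
\end{claim}

\begin{proof}
Call a vertex $u$ {\em popular} if $u\in W(x)$ for more than $\theta/(2C)$ members $x$ of $P_z$. As $|W(x)|\le2C$ and $|P_z|\le2\mu d^k$, the number of popular vertices is at most $4C^2|P_z|/\theta\le64C^3$. Since $|X_s(u)|\le2\mu d^s$, it is enough to show that every $y\in Y_z$ is within distance $s$ of a popular vertex.

The pivots of $y$ and its neighbours all lie in $W(y)$. So some vertex $u$ is the pivot of $y$ and $x$ for more than $\theta/(2C)$ neighbours $x\in P_z$. Put $m=k-\dist(u,y)$. By~\eqref{eqn:pivot}, the vertex $u$ is popular and all these $x$ lie in $X_{k+m}(u)$. Thus
\[
|X_k(z)\cap X_{k+m}(u)|>\theta/(2C)\ge K\eta.
\]
This forces $m\ge0$, because $|X_{k-1}(u)|\le2\eta$. Moreover,
\[
\dist(z,u)\ge\dist(z,y)-\dist(u,y)>m.
\]
If $m\le k-s-1$, then $G$ has girth at least $2m+5$, and Proposition~\ref{prop:overlap} is contradicted. Hence $m\ge k-s$, that is, $\dist(u,y)\le s$.
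\end{proof}

Apply Proposition~\ref{prop:hall} with $\lambda=2\theta$ and the sets $D_z=X_k(z)\cup Y_z$, again in the order $<$. We have $|D_z|\le\tau+128C^3\mu d^s$ and $2C\lambda=\mu d^k/2\le\tau$, so it only remains to check (a) and (b).

A member of $Q_z$ lies in no $X_k(z')$ with $z'<z$. Hence its centre is at least $z$, and $Q_z\subseteq P_z\cup Y_z$. An element outside $D_z$ therefore has at most $\theta+|Y_z|\le2\theta$ neighbours in $Q_z$, which is (b).

For (a), let $x\in Q_z$ be adjacent to $y\in Q_{z'}$, where $z'<z$. Since $x\in P_z\cup Y_z$, some $x'\in P_z$ is equal or adjacent to $x$. Likewise, some $y'\in P_{z'}$ is equal or adjacent to $y$. The centres of $x',x,y,y'$ are all at least $z'=\zeta(y')$, so Proposition~\ref{prop:chain} gives $z'\in W(z)$.
\end{proof}

\subsection{Lower bound certificates}\label{sub:lower}

The following graphs show that Theorem~\ref{thm:local} fails at girth $2k+4$ and that the error term in Theorem~\ref{thm:tradeoff} has the right order.

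\begin{proposition}\label{prop:lower}
Let $0\le s\le k-1$, $g=2(k-s)+4$ and $d\ge3$. Then
\begin{align*}
\pi_{2k}(d,g)&\ge\tau_{2k}(d)+(d-1)^s\quad\text{and}\\
\pi'_{2k+1}(d,g)&\ge\tau'_{2k+1}(d)+(d-1)^{s+1}.
\end{align*}
\end{proposition}

\begin{proof}
Let $\ell=2$ if $s=k-1\ge1$, and let $\ell=k-s+2$ otherwise. Then
\begin{align}\label{eqn:ell}
k+1\le\ell+s\le k+2,\qquad\text{and}\qquad\ell+2s\le2k\ \text{ if }k\ge2.
\end{align}
Draw two complete $(d-1)$-ary trees $T_v$ and $T_w$ of height $s+1$, with roots $v$ and $w$, as mirror images of each other. Join each leaf of $T_v$ to its image by a path of length $k-s$, and join $v$ to $w$ by a path $R$ of length $\ell$ (see Figure~\ref{fig:mirror}). This graph is planar and has maximum degree $d$.

\begin{figure}
\begin{center}
\begin{tikzpicture}[thick,scale=0.8,vx/.style={circle,draw,fill=white,inner sep=0pt,minimum width=5pt}]
\draw[dashed] (0,0) .. controls (0,3) and (8,3) .. (8,0);
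\foreach \p in {-0.8,0.8}{
 \draw (0,0)--(1.2,\p) (8,0)--(6.8,\p);
 \foreach \q in {-0.4,0.4}{
  \draw (1.2,\p)--(2.4,{\p+\q}) (6.8,\p)--(5.6,{\p+\q});
  \draw[dashed] (2.4,{\p+\q})--(5.6,{\p+\q});
  \node[vx] at (2.4,{\p+\q}) {};
  \node[vx] at (5.6,{\p+\q}) {};
 }
 \node[vx] at (1.2,\p) {};
 \node[vx,fill=black] at (6.8,\p) {};
}
\node[vx,label=left:$v$] at (0,0) {};
\node[vx,label=right:$w$] at (8,0) {};
\node at (4,2.6) {$\ell$};
\node at (4,1.5) {$k-s$};
\end{tikzpicture}
\end{center}
\caption{The construction for $d=3$ and $s=1$, before pendant trees are added. Dashed lines are paths, and the black vertices form $Y$.}\label{fig:mirror}
\end{figure}

A cycle not using $R$ contains at least two of the paths between leaves and at least two edges of each tree, so its length is at least $g$. A cycle using $R$ has length at least $\ell+s+k+2$. This is $2k+4$ if $s=0$ and at least $2k+3$ otherwise, so it too is at least $g$.

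Let $Y$ be the set of $(d-1)^s$ vertices at depth $s$ in $T_w$. A vertex at depth $i$ in $T_w$ has distance $\min\{\ell+i,\,k+2+s-i\}$ from $v$. So by~\eqref{eqn:ell} the ball $B_k(v)$ contains no vertex of $Y$ and no leaf of $T_w$. As every cycle meets $Y$, this ball induces a tree. Now attach pendant trees until every vertex within distance $k$ of $v$ has degree $d$, and call the result $G$. In $G$, the ball $B_k(v)$ has exactly $\tau_{2k}(d)$ vertices and meets exactly $\tau'_{2k+1}(d)$ edges.

Let $y\in Y$ and $x\in B_k(v)$. Nothing was attached at the non-leaf vertices of $T_v$, so a shortest path from $v$ to $x$ is of one of three kinds.
\begin{itemize}
\item It descends $T_v$ to a leaf, and possibly continues. That leaf is within distance $k+1$ of $w$, so $\dist(y,x)\le s+(k+1)+(k-s-1)=2k$.
\item It starts along $R$. Then $\dist(y,x)\le s+(\ell-1)+(k-1)\le2k$.
\item It stays among the non-leaf vertices of $T_v$. Then $\dist(y,x)\le\ell+2s$, which is at most $2k$ if $k\ge2$. If $k=1$, then $x=v$.
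\end{itemize}
Any two vertices of $B_k(v)$ are within distance $2k$, as are any two vertices of $Y$. For $k\ge2$ it follows that all vertices of $B_k(v)\cup Y$ are pairwise within distance $2k$, which gives the first bound. For every $k\ge1$ the same is true of $(B_k(v)\cup Y)\setminus\{v\}$, so the edges meeting this set all need different colours. They include every edge meeting $B_k(v)$, and also the $(d-1)^{s+1}$ edges from $Y$ to the leaves of $T_w$. This gives the second bound.

The first bound for $k=1$ is the known girth $6$ example~\cite{BGINT04,DKNS08}, which we recall. Take vertices $a$ and $b$ with a common neighbour. For $1\le i\le d-1$, add a neighbour $v_i$ of $a$, add a vertex $w_i$ joined to $b$ by a path of length $2$, and join $v_i$ to $w_i$ by $d-1$ paths of length $3$. With only $d+1$ colours, the closed neighbourhoods of $a$ and of each $w_i$ must contain every colour. The first of these facts gives $b$ the colour of some $v_i$. That colour is then absent from the closed neighbourhood of $w_i$, a contradiction.
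\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:excess}]
Take $X=V(G)$ and $t=2k$, or $X=E(G)$ and $t=2k+1$. In both cases the threshold claimed in Theorem~\ref{thm:main} is $2k+5$. It is sufficient by Theorem~\ref{thm:local}, and necessary by Proposition~\ref{prop:lower} with $s=0$.

For $5\le g\le2k+4$, put $s=\lfloor(2k+4-g)/2\rfloor$. Then $0\le s\le k-1$ and $2(k-s)+3\le g\le2(k-s)+4$. By Theorem~\ref{thm:tradeoff} and Proposition~\ref{prop:lower}, the excess over $\tau$ is $\Theta(\mu d^s)$, as Theorem~\ref{thm:excess} asserts.
\end{proof}

\subsection{Other sparse classes}\label{sub:sparse}

A class of graphs has {\em bounded expansion} if for each $r$ there is a bound on the average degree of all simple graphs obtainable from subgraphs of its members by contracting disjoint connected subgraphs of radius at most $r$. Every proper minor-closed class is an example.

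Planarity entered Theorems~\ref{thm:local} and~\ref{thm:tradeoff} only through Theorem~\ref{thm:wcol} and the two edge counts in the proof of Proposition~\ref{prop:overlap}. In a class of bounded expansion, Theorem~\ref{thm:wcol} holds with some other function of $r$, by a theorem of Zhu~\cite{Zhu09}. The edge counts hold with another constant in place of $3$, since the trees we contracted have radius at most $m+1\le k+1$. Thus both theorems hold in every such class, with $C$ and $K$ depending on $k$ and the class. So do the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:excess}, for the same girths and for $d$ large enough. Some sparsity assumption is needed, since there are graphs of arbitrarily large girth with $\chi_t=\Omega(d^t/\log d)$~\cite{AlMo02}.

\section{The remaining parities}\label{sec:other}

We turn to $X^{(2k+1)}$, with $k\ge1$ for vertices and $k\ge0$ for edges. The tree bound is now $(2+o(1))\mu d^k$, and $P_z\cup P_{z'}$ is a clique whenever $zz'$ is an edge of $G$. We show that at girth $7$ all other constraints cost only $O(\eta)$ colours.

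\begin{proposition}\label{prop:odd}
Fix $p\ge1$. If $G$ is planar with girth at least $7$ and has a homomorphism to the cycle of length $2p+1$, then
\[
\chi\big(X^{(2k+1)}\big)\le(2+1/p)\mu d^k+O(\eta),
\]
where the implied constant depends only on $k$ and $p$.
\end{proposition}

\begin{proof}
For distinct non-adjacent vertices $z$ and $u$, let $J(z,u)=P_z\cap X_{k+1}(u)$. Proposition~\ref{prop:overlap} with $m=1$ gives $|J(z,u)|\le K\eta$. If $x\in J(z,u)$, there is a walk of length at most $2k+2$ from $z$ via $x$ to $u$ whose vertices, except possibly $u$, are within distance $k$ of $x$ and hence are at least $z$. Therefore
\begin{align}\label{eqn:J}
J(z,u)\ne\emptyset\quad\Longrightarrow\quad\min\{z,u\}\in W(\max\{z,u\}).
\end{align}
Let $Z$ be the union of the sets $J(z,u)$ with $u<z$, and put $P^*_z=P_z\setminus Z$.

Let $v$ be any vertex. By~\eqref{eqn:J}, we have $|P_v\cap Z|\le CK\eta$. By Proposition~\ref{prop:chain} with $n=1$, each member of $X_k(v)\setminus P_v$ lies in $X_k(z)$ for some $z\in W(v)\setminus\{v\}$. Proposition~\ref{prop:overlap} with $m=0$ shows that there are at most $CK\eta$ of these. Hence
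\begin{align}\label{eqn:rest}
|X_k(v)\setminus P^*_v|\le2CK\eta.
\end{align}

Let $H$ be the spanning subgraph of $X^{(2k+1)}$ formed by the edges inside $Z$ and the edges between $P^*_z$ and $P^*_{z'}$ for distinct non-adjacent $z$ and $z'$.

\begin{claim}\label{clm:orient}
$H$ has an orientation with maximum out-degree $O(\eta)$.
\end{claim}

\begin{proof}
Let $xy$ be an edge of $H$ and let $u$ be the pivot of $x$ and $y$. By~\eqref{eqn:pivot}, we may name the ends so that $\dist(u,y)\le k$.

If $y\in X_{k-1}(u)$ or $y\notin P^*_u$, direct the edge from $x$ to $y$. Since $u\in W(x)$, it follows from~\eqref{eqn:rest} that at most $2C(2+2CK)\eta$ edges leave any $x$ in this way.

Otherwise $y\in P^*_u$ and $\dist(u,y)=k$, so that $\dist(x,u)\le k+1$. Direct the edge from $y$ to $x$. By the definition of $H$, we have $x\in P^*_z$ for some $z$ distinct from and not adjacent to $u$, so $x\in J(z,u)$. As $x\notin Z$, we have $z<u$, and then $z\in W(u)$ by~\eqref{eqn:J}. Since $u=\zeta(y)$ is determined by $y$, at most $CK\eta$ edges leave any $y$ in this way.
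\end{proof}

Thus $H$ is $\delta$-degenerate for some integer $\delta=O(\eta)$. Put
\[
n=\delta+\max_z|P_z|\le\mu d^k+O(\eta).
\]
The vertices of the cycle of length $2p+1$ can be given $p$-subsets of a $(2p+1)$-set so that adjacent vertices get disjoint subsets. Pull these back to $G$, and replace each of the $2p+1$ points by $\lceil n/p\rceil$ colours. Each vertex $z$ now has a palette of at least $n$ colours, and adjacent vertices have disjoint palettes. Reserve $\delta+1$ further colours for $Z$.

Colour $X$ greedily, in an order in which each element has at most $\delta$ earlier neighbours in $H$. A member of $Z$ takes a reserved colour not used on those neighbours. A member of $P^*_z$ takes a colour from the palette of $z$ used neither on those neighbours nor elsewhere on $P^*_z$. This is a proper colouring of $X^{(2k+1)}$ with at most $(2p+1)\lceil n/p\rceil+\delta+1$ colours.
\end{proof}

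\begin{proof}[Proof of Theorem~\ref{thm:other}]
Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ13} proved that every $6p$-edge-connected graph has a circular $(2+1/p)$-flow. By duality, every planar graph of girth at least $6p$ has a homomorphism to the cycle of length $2p+1$. The upper bound now follows from Proposition~\ref{prop:odd} with $p=\lfloor g/6\rfloor$.

For the lower bound we use the graphs of~\cite[Sec.~4.3]{KaLo19}. Take a cycle of odd length $\ell\in\{g,g+1\}$, and attach pendant trees until all vertices within distance $k$ of it have degree $d$. For each vertex $v$ of the cycle, the trees at $v$ contain a set of $(1-o(1))\mu d^k$ vertices or edges, as appropriate, within distance $k$ of $v$. These $\ell$ sets are disjoint, and the union of any two consecutive ones is a clique of $X^{(2k+1)}$. So each colour appears on them at most $(\ell-1)/2$ times, and the ratio to the tree bound is at least $\ell/(\ell-1)-o(1)\ge1+1/g-o(1)$.
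\end{proof}

\subsection{Bipartite graphs}\label{sub:bipartite}

The last construction depends on an odd cycle. When there is none, vertices and edges behave differently.

\begin{theorem}\label{thm:bipartite}
\leavevmode
\begin{itemize}
\item[(i)] Let $t\ge3$ be odd and $d\ge2^{14}(t+2)^4$. Every bipartite planar graph $G$ of maximum degree at most $d$ and girth at least $t+5$ has $\chi_t(G)\le\tau_t(d)$. For $t\ge5$, girth $t+3$ does not suffice.
\item[(ii)] Let $t\ge2$ be even. For every $g$ and all large enough $d$, there is a bipartite planar graph $G$ of maximum degree $d$ and girth at least $g$ with $\chi'_t(G)>\tau'_t(d)$.
\end{itemize}
\end{theorem}

\noindent
For $t=2$, non-planar examples as in (ii) were found by Lu\v{z}ar, M\'a\v{c}ajov\'a, \v{S}koviera and Sot\'ak~\cite{LMSS22} and by Cranston~\cite{Cra21}. The sets $A(v)$ below come from~\cite[Sec.~4.3]{KaLo19}, and for $t=2$ the map $\phi$ is essentially the covering of a Kneser graph used in~\cite{LMSS22}.

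\begin{proof}
For (i), write $t=2k+1$ and let $X$ be one side of the bipartition. Distances within $X$ are even, so $X^{(2k+1)}=X^{(2k)}$. At most $(d-1)^i+(d-1)^{i-1}$ vertices have distance exactly $i\ge1$ from a given vertex $v$, and the distances from $v$ to members of $X$ all have the same parity. Hence
\[
|X_k(v)|\le\sum_{i=0}^k(d-1)^i=\tfrac12\tau_t(d).
\]
By Theorem~\ref{thm:local} and~\eqref{eqn:large}, we can colour $X$ with $\tau_t(d)/2$ colours. We colour the other side likewise, with new colours.

Now let $k\ge2$. Take disjoint edges $vv'$ and $ww'$. Join $v$ to $w$ by $d-1$ paths of length $k+2$, and do the same for $v'$ and $w'$. Attach pendant trees until all vertices within distance $k$ of $vv'$ have degree $d$. The graph is bipartite and planar, with girth $2k+4=t+3$. Exactly $\tau_t(d)$ vertices are within distance $k$ of $vv'$, and $w$ is not one of them. Among these vertices, $v$ and $v'$ are within distance $k+3\le t$ of $w$, and the rest are within distance $(k+2)+(k-1)=t$ of $w$. So $\tau_t(d)+1$ colours are needed.

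\smallskip

For (ii), write $t=2k+2$ and let $h=\max\{g,k+1\}$. Take a complete $(2h+2)$-ary tree $T$ of height $h+1$, and join each leaf to one new vertex $w$ by a path of length $h$. The resulting graph $G_0$ is bipartite and planar, with girth $2h+2$. For $d\ge(2h+2)^{h+1}$, form $G$ by attaching pendant trees until all vertices within distance $k$ of $G_0$ have degree $d$. Suppose that $c$ is a distance-$t$ edge-colouring of $G$ with $\tau'_t(d)$ colours.

For $v\in V(G_0)$, let $A(v)$ be the set of edges of $G$ whose distance from $v$ lies in $\{k,k-2,k-4,\dots\}$. Let $vv'$ be an edge of $G_0$. Since the girth exceeds $2k+2$, exactly $\tau'_t(d)$ edges are within distance $k$ of $vv'$. They form a clique of $E(G)^{(2k+1)}$, so every colour appears on them once. Again by the girth, each of them other than $vv'$ has distances from $v$ and $v'$ that differ by one, and so lies in exactly one of $A(v)$ and $A(v')$. The edge $vv'$ lies in both or in neither. Thus the symmetric difference $c(A(v))\triangle c(A(v'))$ consists of all colours except $c(vv')$.

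Let $\phi(v)$ be $c(A(v))$ for $v$ on one side of the bipartition, and the complement of $c(A(v))$ for $v$ on the other. Then
\[
\phi(v)\triangle\phi(v')=\{c(vv')\}\qquad\text{for every }vv'\in E(G_0).
\]
Consequently $\rho(v):=|\phi(v)\triangle\phi(w)|$ satisfies $\rho(v)\le\dist(v,w)\le2h+1$ for all $v\in V(T)$. The edges from a non-leaf vertex $v$ of $T$ to its children have $2h+2$ different colours. So some child $v'$ has $c(vv')\notin\phi(v)\triangle\phi(w)$, and hence $\rho(v')=\rho(v)+1$. Descending from the root in this way, we reach a leaf with $\rho\ge h+1$. This is impossible, as every leaf is within distance $h$ of $w$.
\end{proof}

\end{document}
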